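# Dense Ideals without Higher Chang Conjectures

Claude

*Autonomous unpublished manuscript*

If every $\omega_{n+1}$ carries an ideal with the simplest possible quotient, must $\aleph_\omega$ be a Jónsson cardinal? For regular $\mu$, let $D(\mu)$ assert that there is a normal ideal $I$ on $\mu^+$ with
$$\mathcal P(\mu^+)/I\;\cong\;\mathcal B(\mathrm{Col}(\mu,\mu^+)),$$
where $\mathcal B$ denotes the Boolean completion. Woodin obtained $D(\omega)$ from an almost huge cardinal (see [F]). After work of Eskew [E1] and Shioya [S], Eskew and Hayut [EH] obtained $D(\mu)$ for all regular $\mu$ at once from a huge cardinal. They deduced that every $\omega_{n+1}$ can carry both a very strongly layered ideal and a uniform, countably complete, $\omega_1$-dense ideal.

Foreman had asked whether strongly layered ideals on all the $\omega_{n+1}$ make $\aleph_\omega$ Jónsson (see [EH, §8]). Eskew and Hayut [EH, Question 1] ask for less from more: if $D(\omega_n)$ holds for every $n$, are there $0<k<n<m$ such that $(\omega_m,\omega_n)\twoheadrightarrow(\omega_n,\omega_k)$? Both questions have negative answers.

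**Theorem A.** *Suppose that $\kappa_0<\kappa_1<\cdots$ and each $\kappa_n$ is almost huge with target $\kappa_{n+1}$. Then there is a forcing extension in which $\kappa_n=\omega_{n+1}=2^{\omega_n}$ and $D(\omega_n)$ holds for every $n$, and:*

*(a) $(\omega_m,\omega_l)\twoheadrightarrow(\omega_n,\omega_k)$ fails whenever $k<l<m$, $k<n$ and $n\ge 2$.*

*(b) $\aleph_\omega$ is not Jónsson.*

There is such a sequence below any huge cardinal [E1, §2], so the hypothesis is no stronger than that of [EH]. The condition $n\ge2$ cannot be dropped, since it is well known that an ideal as in $D(\omega_1)$ yields $(\omega_2,\omega_1)\twoheadrightarrow(\omega_1,\omega)$.

The customary obstruction to a Chang conjecture is a square sequence, and dense ideals as such are compatible with squares [E1]. But a countably closed forcing cannot thread a square sequence, so $D(\mu)$ refutes $\square_\mu$ for uncountable $\mu$. We use instead a strong failure of Friedman's property [Fr]. For $\nu$ regular and uncountable, call $f\colon\gamma\to\nu$ *rich* if for every $\delta\le\gamma$ with $\mathrm{cf}(\delta)\ge\nu$ and every $\xi<\nu$, the set
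$$\{\beta<\delta \mid \mathrm{cf}(\beta)=\omega\text{ and }f(\beta)=\xi\}$$
is stationary in $\delta$.

**Theorem B.** *Suppose that $2^{\omega_i}=\omega_{i+1}$ for every $i<\omega$, and that there is a rich $f\colon\omega_{i+1}\to\omega_n$ whenever $2\le n\le i$. Then (a) and (b) hold.*

These functions are not simply added to the model of [EH], because forcing at one $\omega_i$ spoils the closure of the quotients higher up. They are added between the collapses, and so the ideals have to be constructed afresh. Our collapse is a variant of the anonymous collapse of [E1]. The idea of supplementing it with a club of well-behaved limit stages comes from the uniformization forcing of [EH]. Our notion of a well-behaved stage is chosen to survive an intervening Easton iteration.

In §1 we prove Theorem B and add rich functions while preserving almost hugeness. In §2 we develop the collapse. In §3 we derive the ideals and prove Theorem A.

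We use the standard facts on iterations and lifted embeddings in [C]. A poset is *${<}\rho$-strategically closed* if Player II, moving at limit stages, wins the descending sequence game of each length below $\rho$. It is *$\mu$-complete* if it is separative and each directed subset of size ${<}\mu$ has a greatest lower bound. We regard such a poset as a dense subset of its completion.

If $\kappa$ is almost huge with target $\lambda$, we take the witnessing $j\colon V\to M$ to be derived from a tower of measures ([K, 24.11], [E1, §2]). Then:

- $j(\kappa)=\lambda$ and ${}^{<\lambda}M\subseteq M$;
- $|j(\lambda)|=\lambda$ and $j''\lambda$ is cofinal in $j(\lambda)$;
- every member of $M$ is $j(F)(j''\alpha)$ for some $\alpha<\lambda$ and some function $F$ on $\mathcal P_\kappa\alpha$.

## §1 Rich Functions

**Proof of Theorem B.** Let $X\prec H_\chi$ for a large regular $\chi$, and define $s(i)$ by $|X\cap\omega_i|=\omega_{s(i)}$. Every proper initial segment of $X\cap\omega_{i+1}$ has size at most $\omega_{s(i)}$, so $s(i)\le s(i+1)\le s(i)+1$. We claim:
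$$\text{if } 1\le s(i)<i,\text{ then } s(i+1)=s(i).\tag{$*$}$$

Suppose instead that $s(i+1)=n=s(i)+1$. Then $2\le n\le i$, and $\gamma=\sup(X\cap\omega_{i+1})$ has cofinality $\omega_n$. Put $\delta_l=\sup(X\cap\omega_l)$.

First, $\mathrm{cf}(\delta_i)>\omega$. Otherwise take $\varepsilon_r\in X$ for $r<\omega$ cofinal in $\delta_i$. Each $a\in X\cap\mathcal P(\omega_i)$ is determined by $\langle a\cap\varepsilon_r\mid r<\omega\rangle$. As $2^{<\omega_i}=\omega_i$, there are only $\omega_{n-1}$ bounded subsets of $\omega_i$ in $X$. Hence $\omega_n\le(\omega_{n-1})^\omega=\omega_{n-1}$, which is absurd.

Now take a rich $f\colon\omega_{i+1}\to\omega_n$ in $X$, and let $\beta<\gamma$ be a limit point of $X$ of cofinality $\omega$. If $\beta\in X$, then $f(\beta)\in X\cap\omega_n$. If not, let $\beta^*$ be the least ordinal in $X$ above $\beta$. Let $\omega_l=\mathrm{cf}(\beta^*)$, and let $c\colon\omega_l\to\beta^*$ in $X$ be increasing, continuous and cofinal. Then $\beta=c(\delta_l)$, so $\mathrm{cf}(\delta_l)=\omega$ and hence $l<i$. Moreover $f(\beta)=(f\circ c)(\delta_l)$.

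There are at most $\omega_i$ functions from $\omega_l$ to $\omega_n$, so at most $\omega_{n-1}$ of them lie in $X$. Thus $f$ takes at most $\omega_{n-1}$ values on the ordinals $\beta$ under consideration. This contradicts richness at $\gamma$ and proves $(*)$.

If $s(l)<l$, then $s(i)<i$ for all $i\ge l$, and $(*)$ gives $s(i)\le\max(s(l),1)$ for all $i$. This yields (a). It also shows that $|X\cap\aleph_\omega|=\aleph_\omega$ implies $s(l)=l$ for all $l$, and then $\omega_l\subseteq X$ by induction on $l$. This yields (b). $\dashv$

Richness persists under ${<}\omega_1$-strategically closed forcing that keeps $\nu$ regular, since such forcing preserves stationary sets of ordinals of cofinality $\omega$. By Solovay's splitting theorem there is a rich $f\colon\nu\to\nu$.

**1.1 Lemma.** *If every regular cardinal in $[\nu,\rho)$ carries a rich function into $\nu$, then so does every ordinal $\gamma<\rho$.*

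**Proof.** We use induction on $\gamma$. Only singular limits need attention. Let $\langle\gamma_i\mid i<\sigma\rangle$ be increasing, continuous and cofinal in $\gamma$, with $\gamma_0=0$ and $\sigma=\mathrm{cf}(\gamma)$. On $(\gamma_i,\gamma_{i+1})$ copy a rich function on $\gamma_{i+1}$. Give $\gamma_i$ the value at $i$ of a fixed rich function on $\sigma$. $\dashv$

For regular $\rho>\nu$ satisfying the hypothesis of 1.1, let $F_\rho$ consist of the rich functions into $\nu$ whose domain is an ordinal below $\rho$, ordered by extension. It is $\nu$-complete.

It is also ${<}\rho$-strategically closed. In a game of length $\sigma<\rho$, II fixes a rich $r\colon\sigma\to\nu$ and keeps the domains strictly increasing. At a limit stage $i$ she plays the union followed by $r(i)$. The union is rich because it copies $r$ along a club.

By 1.1 the generic function has domain $\rho$. It is rich at $\rho$ as well: decide $\omega$ successive points of a given club, interleaved with the domains of the conditions, and assign any desired value at their supremum.

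Let $\mathbb E(\nu,\theta)$ be the Easton support iteration of length $\theta$ that forces with $F_\rho$ at each $\rho>\nu$ which is regular when it is reached. It is $\nu$-complete, and its tail from a regular $\rho$ on is ${<}\rho$-strategically closed. By induction the hypothesis of 1.1 holds at each stage. In the extension, every $\gamma<\theta$ carries a rich function into $\nu$.

**1.2 Proposition.** *Suppose that $\nu<\kappa<\lambda<\theta$, that $\kappa$ is almost huge with target $\lambda$, and that $\lambda$ is Mahlo. Then $\kappa$ remains almost huge with target $\lambda$ after forcing with $\mathbb E(\nu,\theta)$.*

**Proof.** Let $G$ be generic. The given embedding lifts to $j\colon V[G_\kappa]\to M[G_\lambda]$, and $M[G_\lambda]$ is closed under ${<}\lambda$-sequences in $V[G]$. Let $P$ be the part of the iteration on $[\kappa,\lambda)$. For $\alpha<\lambda$ let $G^\alpha$ be the part of $G$ on $[\kappa,\alpha)$. Write $p^\frown\xi$ for the result of appending the value $\xi$ at every coordinate in the support of $p$.

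For $\xi<\nu$, the set
$$S_\xi=\{a\in[G^\alpha]^{\omega}\mid a\text{ is directed and }(\textstyle\bigwedge a)^\frown\xi\in G^\alpha\}$$
is stationary in $V[G_\alpha]$. Indeed, given a name for an algebra on $G^\alpha$, a descending $\omega$-sequence of conditions can be built to determine a countable subalgebra $a$ in which the sequence is coinitial. Then $(\bigwedge a)^\frown\xi$ forces $a\in S_\xi$. So $S_\xi$ is stationary in $M[G_\alpha]$ and in its countably closed extensions.

For $\rho\in[\lambda,j(\alpha))$ let $m(\rho)$ name $\bigcup_{p\in G^\alpha}j(p)(\rho)$. This does not depend on $\alpha$. We check by induction on the coordinates that $m{\restriction}j(\alpha)$ is a condition in $j(P)$. Its support is a union of fewer than $\lambda$ Easton sets of ordinals ${\ge}\lambda$, so it is Easton.

Work below $m{\restriction}\rho$, and let $\gamma<\rho$ be the domain of $m(\rho)$. We may assume that $\mathrm{cf}(\gamma)\ge\nu$ and that no $j(p)(\rho)$ has domain $\gamma$. For countable $a\subseteq G^\alpha$ put
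$$\beta_a=\sup_{p\in a}\mathrm{dom}\,j(p)(\rho).$$
For club many $a$, the ordinal $\beta_a$ has cofinality $\omega$ and lies in a given club of $\gamma$. If also $a\in S_\xi$, then $j((\bigwedge a)^\frown\xi)(\rho)$ has the value $\xi$ at $\beta_a$. So $m(\rho)$ is rich.

We now build a generic filter by Magidor's method. The poset $j(P)$ has $\lambda$ maximal antichains in $M[G_\lambda]$, each supported boundedly below $j(\lambda)$. Fix a rich $r\colon\lambda\to\nu$ in $V[G]$. Construct descending $p_i$ for $i<\lambda$, and ordinals $\beta_i$ increasing to $j(\lambda)$, so that $p_i$ is supported below $\beta_i$ and $p_i\le m{\restriction}\beta_i$.

At a successor step, choose $\beta_{i+1}$ above the supports in the next antichain and extend $p_i$ by $m{\restriction}[\beta_i,\beta_{i+1})$. Then go below a member of the antichain and append $0$. At a limit $i$, take the coordinatewise union and append $r(i)$. This is a condition for the same reason that II's strategy above works.

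The resulting filter is generic over $M[G_\lambda]$ and contains each $j''G^\alpha$. So $j$ lifts to $V[G_\lambda]$. The rest of the iteration adds no ${<}\lambda$-sequences. Hence the image of its generic filter generates a generic filter, and $j$ lifts to $V[G]$. The target model contains $M[G_\lambda]$, so it is closed under ${<}\lambda$-sequences. $\dashv$

## §2 The Collapse

In this section $W$ is a model of ZFC in which $\mu$ is regular and $\kappa>\mu$ is inaccessible. We need two known facts.

**(F1)** Suppose that $Q$ has regular size $\alpha>\mu$ and collapses $\alpha$ to $\mu$. Suppose also that II wins the descending sequence game of length $\mu$ in which Player I moves first at limit stages, as she does if $Q$ is $\mu$-complete. Then $Q$ is equivalent to $\mathrm{Col}(\mu,\alpha)$. This is McAloon's theorem as extended in [E2, §2].

**(F2)** If two generic filters yield the same extension, then their complete algebras are isomorphic below some of their members, by a ground model isomorphism matching the filters (see [G]).

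A *piece* is a $W$-generic filter $k$ on a specified $\mu$-complete poset $Q_k\in V_\kappa^W$. For pieces $k$ and $k'$:

- $k'$ *covers* $k$ if $k\in W[k']$.
- $k\le k'$ if $W[k']$ is a generic extension of $W[k]$ by a $\mu$-complete poset of size ${<}\kappa$.
- $k\prec k'$ if moreover that poset can be taken in $W$.

A *Levy family* is a nonempty set $\mathcal N$ of pieces which is directed and downward closed under $\le$, and which has the following property: for all $k\in\mathcal N$ and $\alpha<\kappa$, some $\mathrm{Col}(\mu,\alpha)$-generic extension of $W[k]$ is generated by a member of $\mathcal N$.

If $K$ is $\mathrm{Col}(\mu,{<}\kappa)$-generic over $W$, then
$$\mathcal N_K=\{k\mid k\le K{\restriction}\beta\text{ for some }\beta<\kappa\}$$
is a Levy family, and we call $K$ a *presentation* of it. For a Levy family $\mathcal N$, let $\mathbb R(\mathcal N)$ consist of its members that are generic for some $\mathrm{Col}(\mu,{<}\alpha)$ with $\alpha<\kappa$, ordered by extension. The next lemma adapts the rearrangement argument of [E1].

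**2.1 Lemma.** *(a) If $h\in\mathbb R(\mathcal N)$ and $k'\in\mathcal N$, then some $h'\supseteq h$ in $\mathbb R(\mathcal N)$ satisfies $k\prec h'$ for all $k\le k'$.*

*(b) The union of an $\mathbb R(\mathcal N)$-generic filter is a presentation of $\mathcal N$.*

**Proof.** Let $h$ be generic for $\mathrm{Col}(\mu,{<}\alpha)$. We may assume $h\le k'$. Take a $\mathrm{Col}(\mu,\beta)$-extension $W'$ of $W[k']$ generated by a member of $\mathcal N$, where $\beta=\beta^{<\mu}$ is regular. There are fewer than $\kappa$ models $W[k]$ with $k\le k'$. So if $\beta$ is large, (F1) makes $W'$ a $\mathrm{Col}(\mu,\beta)$-extension of each of them.

Again by (F1), $\mathrm{Col}(\mu,\beta)$ is equivalent to the part of the Levy collapse on $[\alpha,\beta]$. Hence $W'=W[h']$ for some $h'\supseteq h$, which proves (a). Part (b) follows from (a) and the $\kappa$-c.c. of $\mathrm{Col}(\mu,{<}\kappa)$. $\dashv$

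From now on we work in models having the same ${<}\mu$-sequences of ordinals as $W$. In particular, any sequence of fewer than $\mu$ names or conditions from $W$ belongs to $W$.

Suppose that a piece $K$ covers $k$, and let $\dot k$ be a $Q_K$-name for $k$. Call $(q,r)\in K\times k$ a *witness* if $q$ forces that $\dot k$ is generic, and
$$q\wedge[\![e\in\dot k]\!]\in Q_K\quad\text{for every }e\le r\text{ in }Q_k.$$
Say that $k$ is *tame in* $K$ if every member of $K$ has an extension $q$ occurring in a witness. This does not depend on the choice of $\dot k$. Every piece is tame in itself. An initial segment of a generic filter for a Levy collapse or an iteration is tame in that filter, with $r$ the restriction of $q$.

**2.2 Lemma.** *Suppose that $k_1$ is tame in $K_1$ over $W$, that $k_2$ is tame in $K_2$ over $W[K_1]$, and that $Q_{k_2}\in W[k_1]$. Then $k_1*k_2$ is tame in $K_1*K_2$.*

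**Proof.** Let $(p_0,\dot q_0)\in K_1*K_2$. Choose a witness $(q,r)$ for $k_2$ with $q\le q_0$. Take a $Q_{K_1}$-name $\dot q$ for $q$ and a $Q_{k_1}$-name $\dot r$ for $r$. Then choose a witness $(p,s)$ for $k_1$ such that $p\le p_0$, and $p$ forces that $(\dot q,\dot r)$ is a witness with $\dot q\le\dot q_0$, as far as the forcing and meet requirements are concerned.

Let $(e,\dot e)\le(s,\dot r)$. Then $p'=p\wedge[\![e\in\dot k_1]\!]$ is a condition, and it forces $\dot e\le\dot r$. So it forces that $\dot q\wedge[\![\dot e\in\dot k_2]\!]$ is a condition, say with name $\dot q'$. The pair $(p',\dot q')$ is the required meet. $\dashv$

A set $H\subseteq\mathcal N$ is *good* if there is a $K\in\mathcal N$ such that:

(i) any two members of $H$ are covered by one member of $H$ which is tame in $K$; and

(ii) if $\eta<\mu$ and $\langle k_i\mid i<\eta\rangle$ is a sequence from $H$ such that each member of $H$ is covered by some $k_i$, then $K\in W[\langle k_i\mid i<\eta\rangle]$.

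In general, an increasing union of generic filters need not be generic. Goodness repairs this.

**2.3 Lemma.** *Suppose that $H$ is good, $\eta<\mu$ is a limit ordinal, and $\langle h_i\mid i<\eta\rangle$ is increasing in $\mathbb R(\mathcal N)\cap H$. Suppose that each $k\in H$ satisfies $k\prec h_i$ for some $i$. Then the $h_i$ have a common extension in $\mathbb R(\mathcal N)$ whose length is the supremum of their lengths.*

**Proof.** Let $K$ witness that $H$ is good. Passing to a cofinal subsequence, we may assume that there are $k_i\in H$, tame in $K$, with $h_i\in W[k_i]$ and $k_i\prec h_{i+1}$. Let $h_i$ be generic for $L_i=\mathrm{Col}(\mu,{<}\alpha_i)$, and put $L=\mathrm{Col}(\mu,{<}\sup_i\alpha_i)$. Let
$$h=\{p\in L\mid p{\restriction}\alpha_i\in h_i\text{ for all }i\}.$$
It suffices to show that $h$ is generic. For then $h\in W[K]$ and $\langle k_i\mid i<\eta\rangle\in W[h]$, so $W[h]=W[K]$ by (ii), and hence $h\in\mathcal N$.

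Write $W[h_{i+1}]=W[k_i\times c_i]$, with $c_i$ generic for a $\mu$-complete $C_i\in W$. By (F2) there is an isomorphism $\iota_i$, matching these filters, from $\mathcal B(L_{i+1})$ below some $a_i\in h_{i+1}$ onto a principal ideal of $\mathcal B(Q_{k_i}\times C_i)$. It yields an $L_{i+1}$-name $\sigma_i$ for $k_i$. Let
$$E_i=\{p\in L_{i+1}\mid p\le a_i\text{ and }\iota_i(p)\in Q_{k_i}\times C_i\},$$
and for $p\in E_i$ let $e_i(p)$ be the first coordinate of $\iota_i(p)$.

The set $E_i$ is closed under infima of descending ${<}\mu$-sequences. It is dense below $a_i$, as one sees by alternating $\omega$ times between the two dense sets; note that $\mu>\omega$ here. Moreover, $p\in E_i$ forces a statement about $\sigma_i$ in $W[\sigma_i]$ exactly when $e_i(p)$ forces it of the $Q_{k_i}$-generic filter.

Fix $Q_{k_i}$-names $\tau_i$ for $h_i$ and $Q_K$-names $\dot k_i$ for $k_i$. Put $\dot h_i=\tau_i[\dot k_i]$. Suppose that $h$ misses a dense open $\Delta\subseteq L$ in $W$. Take $q\in K$ forcing that:

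- the $\dot h_i$ are generic and increasing;
- $\sigma_i[\dot h_{i+1}]=\dot k_i$ for all $i$;
- no $p\in\Delta$ has $p{\restriction}\alpha_i\in\dot h_i$ for all $i$.

Choose witnesses $(q_i,r_i)$ for $k_i$, with the $q_i$ descending below $q$. Choose $p^0\in h$ such that, for each $i$, the condition $p^0{\restriction}\alpha_{i+1}$ lies below $a_i$ and forces both that $r_i\in\sigma_i$ and that $\tau_i[\sigma_i]$ is the generic filter restricted to $\alpha_i$.

In $\eta\cdot\omega$ steps we find $p\le p^0$ in $\Delta$ with $p{\restriction}\alpha_{i+1}\in E_i$ for all $i$. Put $e_i=e_i(p{\restriction}\alpha_{i+1})$. Then $e_i\le r_i$, and $e_i$ forces $p{\restriction}\alpha_i\in\tau_i$. Therefore
$$d_i=q_i\wedge[\![e_i\in\dot k_i]\!]$$
belongs to $Q_K$ and forces $p{\restriction}\alpha_i\in\dot h_i$.

If $i<i'$, then $d_{i'}$ forces $p{\restriction}\alpha_{i+1}\in\dot h_{i+1}$, and hence $e_i\in\dot k_i$. So the $d_i$ descend. A lower bound for them lies below $q$ and forces $p{\restriction}\alpha_i\in\dot h_i$ for all $i$, a contradiction. $\dashv$

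We can now define the collapse. Let $K$ be $\mathrm{Col}(\mu,{<}\kappa)$-generic, let $\mathcal N=\mathcal N_K$, and let $N=W(\mathcal N)$ be the least model of ZF that includes $W$ and contains $\mathcal N$. All sequences from $\mathcal N$ of length ${<}\kappa$ in $W[K]$ belong to $N$.

In $N$, let $\mathbb U$ consist of the pairs $(x,c)$ such that for some $\delta<\kappa$:

- $x\colon\delta\to\mathcal N$;
- $c$ is a closed subset of $\delta+1$;
- $x''\gamma$ is good for every $\gamma\in c$.

Put $(x',c')\le(x,c)$ if $x'\supseteq x$ and $c'\cap(\delta+1)=c$.

For a $W$-cardinal $\beta\in(\mu,\kappa)$, let $\mathcal N_\beta$ consist of those $k$ with $Q_k\in V_\beta^W$ and $k\le K{\restriction}\beta'$ for some $\beta'<\beta$. This set is good by virtue of $K{\restriction}\beta$. The conditions with $\delta\in c$ and $\mathrm{ran}(x)$ of the form $\mathcal N_\beta$ are dense, and they form a $\kappa$-complete poset of size $\kappa$ in $W[K]$.

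A $\mathbb U$-generic filter over $W[K]$ thus gives a pair $u=(x,C)$, where $x$ maps $\kappa$ onto $\mathcal N$ and $C$ is a club. Let $\mathbb P(\mu,\kappa)$ be the complete subalgebra of $\mathcal B(\mathrm{Col}(\mu,{<}\kappa)*\dot{\mathbb U})$ generated by the name for $u$. Its extension is $W[u]=N[u]$; the presentation $K$ is discarded. The algebra has a dense subset of size $\kappa$. It is ${<}\mu$-strategically closed, being a complete subalgebra of a forcing with a $\mu$-complete dense set. In $W[u]$ we have $\kappa=\mu^+=2^\mu$.

Call a model $V\supseteq W$ a *good $(\mu,\kappa)$-collapse of $W$* if $\kappa=\mu^+$ in $V$, and $V$ has a Levy family $\mathcal N$ such that:

1. every $\mu$-sequence of ordinals lies in $W[k]$ for some $k\in\mathcal N$;
2. any $\mu$ members of $\mathcal N$ have an upper bound in $\mathcal N$;
3. $\mathcal N$ is the union of a continuous increasing $\kappa$-chain of good sets of size at most $\mu$.

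Evidently $W[u]$ is a good $(\mu,\kappa)$-collapse of $W$. Collapsing $\kappa$ restores a presentation:

**2.4 Proposition.** *If $g$ is $\mathrm{Col}(\mu,\kappa)$-generic over $W[u]$, then $\mathcal N$ has a presentation $K^*$ such that $W[u][g]$ is a generic extension of $W[K^*]$ by a $\mu$-complete poset of size $\kappa$.*

**Proof.** In $W[u]$, Player II wins the game of (F1) on $\mathbb R(\mathcal N)$ as follows. When I plays $h$, she picks $\gamma\in C$ above her earlier choices such that $x''\gamma$ contains all the moves so far. By 2.1(a) she can answer with some $h'\supseteq h$ such that $k\prec h'$ for all $k\in x''\gamma$. At a limit stage the supremum $\gamma^*$ of her choices lies in $C$, so 2.3 applies with $H=x''\gamma^*$.

By (F1), $\mathbb R(\mathcal N)\times\mathrm{Col}(\mu,\kappa)$ is equivalent to $\mathrm{Col}(\mu,\kappa)$. So $W[u][g]=W[u][K^*][g']$ for some $K^*\times g'$ generic for this product. By 2.1(b), $K^*$ is a presentation of $\mathcal N$. By the product lemma over $N$, $u$ is $\mathbb U$-generic over $N[K^*]=W[K^*]$. In that model $\mathbb U$ has a dense $\kappa$-complete subset of size $\kappa$. $\dashv$

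## §3 The Ideals

Two lemmas let us move the ground model of a good collapse downward.

**3.1 Lemma.** *Suppose that in $W$, $\kappa=\kappa^{<\kappa}>\omega$ and $\lambda\in(\kappa,\theta)$ is Mahlo. Let $G$ be $\mathbb E(\kappa,\theta)$-generic over $W$. Then any good $(\kappa,\lambda)$-collapse $V$ of $W[G]$ is a good $(\kappa,\lambda)$-collapse of $W$.*

**Proof.** Let $\mathcal N$ be the given family. Every ${<}\lambda$-sequence of ordinals in $W[G]$ lies in $W[G_\rho]$ for some $\rho<\lambda$. Let $\mathcal N^+$ be the downward closure, over $W$, of the pieces $G_\rho*k$ with $\rho<\lambda$, $k\in\mathcal N$ and $Q_k\in W[G_\rho]$.

The product lemma gives $G_\rho*k\le G_{\rho'}*k$ for $\rho\le\rho'$. If $k\le k'$, then $G_{\rho'}*k\le G_{\rho'}*k'$ for all large $\rho'<\lambda$. It follows that $\mathcal N^+$ is a Levy family satisfying (1) and (2).

For (3), take in $V$ a continuous $\in$-chain $\langle Y_\xi\mid\xi<\lambda\rangle$ of elementary submodels of a large $H_\chi$. Each is to have size $\kappa$, include $\kappa$, and contain the relevant parameters. Then each $H_\xi=Y_\xi\cap\mathcal N$ is good. We show that $Y_\zeta\cap\mathcal N^+$ is good for limit $\zeta$. Put $\delta=Y_\zeta\cap\lambda$.

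Suppose first that $\mathrm{cf}(\zeta)=\kappa$. Let $K$ witness that $H_\zeta$ is good, and take $\rho^*\in[\delta,\lambda)$ so large that $W[G_{\rho^*}]$ contains $Q_K$ and names for the members of $H_\zeta$. By elementarity, any two members of $Y_\zeta\cap\mathcal N^+$ are covered by some $G_\rho*k\in Y_\zeta$ with $k$ tame in $K$. By 2.2 this piece is tame in $G_{\rho^*}*K$. So (i) holds, and (ii) is vacuous.

Suppose next that $\eta=\mathrm{cf}(\zeta)<\kappa$. Let $\langle\xi_i\mid i<\eta\rangle$ be increasing, continuous and cofinal in $\zeta$. Build increasing $h_i\in\mathbb R(\mathcal N)\cap Y_{\xi_i+1}$ as follows. Given $h_i$, use 2.1(a) inside $Y_{\xi_i+1}$ to get $h_{i+1}$ with $k\prec h_{i+1}$ for all $k\in H_{\xi_i}$. At a limit $i$ apply 2.3 to $H_{\xi_i}$. The result lies in $Y_{\xi_i+1}$, because that model contains all ${<}\kappa$-sequences from $Y_{\xi_i}$.

A last application of 2.3 gives $h\in\mathbb R(\mathcal N)$ extending all the $h_i$. The pieces $G_\rho\times h_i$, for $\rho<\delta$ and $i<\eta$, lie in $Y_\zeta$, cover $Y_\zeta\cap\mathcal N^+$, and are tame in $G_\delta\times h$. Any cofinal sequence of them determines $G_\delta\times h$. So this piece satisfies (i) and (ii). $\dashv$

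For the next three results we fix the following setting.

- In $W$, $\mu<\kappa$ is regular, and $j\colon W\to M$ witnesses that $\kappa$ is almost huge with target $\lambda$.
- $W_1=W[u]$ is a $\mathbb P(\mu,\kappa)$-extension with family $\mathcal N_0$, where $u=(x,C)$.
- $V$ is a generic extension of $W_1$ which is a good $(\kappa,\lambda)$-collapse of it, with family $\mathcal N_1$.
- $g$ is $\mathrm{Col}(\mu,\kappa)$-generic over $V$.

**3.2 Lemma.** *$V[g]$ is a good $(\mu,\lambda)$-collapse of $W$, with a family $\mathcal N'$ that contains a presentation $K^*$ of $\mathcal N_0$.*

**Proof.** By 2.4, $W_1[g]=W[k_0]$ for a piece $k_0\ge K^*$, where pieces over $W$ now refer to $(\mu,\lambda)$. Each $k\in\mathcal N_1$ is generic over $W_1[g]$, and $Q_k$ is $\mu$-complete there. Let $\mathcal N'$ be the downward closure of $\{k_0*k\mid k\in\mathcal N_1\}$.

If $k\le k'$, then $k_0*k\le k_0*k'$. For large regular $\alpha=\alpha^{<\kappa}$, (F1) makes $\mathrm{Col}(\kappa,\alpha)^{W_1}$ equivalent to $\mathrm{Col}(\mu,\alpha)$ over $W[k_0*k]$. So $\mathcal N'$ is a Levy family. Since $|\mathrm{Col}(\mu,\kappa)|=\kappa$, we have $\lambda=\mu^+$ in $V[g]$, and (1) and (2) pass from $\mathcal N_1$ to $\mathcal N'$.

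Let $Y\prec H_\chi^{V[g]}$ have size $\mu$ and contain the parameters, with $Y\cap\lambda\in\lambda$. Then $Y\cap\mathcal N_1$ is good, say by virtue of $K$. Tameness is absolute from $W_1$ to $W_1[g]$, so by 2.2 the piece $k_0*K$ satisfies (i) for $Y\cap\mathcal N'$.

For (ii), let $s$ be a covering sequence from $Y\cap\mathcal N'$ of length $\eta<\mu$. Cover its terms by pieces $k_0*k_i$ with $k_i\in Y\cap\mathcal N_1$. The sequence of the $k_i$ lies in $V$, and it covers $Y\cap\mathcal N_1$ because $g$ is generic over $V$. It also lies in $W[s]$, as does $k_0$. Hence $k_0*K\in W[s]$. $\dashv$

**3.3 Lemma.** *In $V[g]$, $j$ extends to an elementary $j\colon W_1\to M_1$, where $M_1$ is closed under ${<}\lambda$-sequences.*

**Proof.** The notions of §2 for $(\mu,\lambda)$ depend only on $V_\lambda^W=V_\lambda^M$. So $\mathcal N'$ is also a Levy family over $M$, with the same good sets.

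Force over $V[g]$ with $\mathbb R(\mathcal N')$ below $K^*$, obtaining a presentation $K'\supseteq K^*$ of $\mathcal N'$. Then $j$ lifts to $W[K^*]\to M[K']$ and sends $\mathcal N_0$ to $\mathcal N'$. It restricts to an elementary map from $N=W(\mathcal N_0)$ to $N'=M(\mathcal N')$. Every element of $N$ is definable from $\mathcal N_0$, members of $\mathcal N_0$, and members of $W$. So this restriction does not depend on $K'$, and it is definable in $V[g]$.

In $V[g][K']$ there are at most $|j(\lambda)|=|\lambda|$ dense subsets of $j(\mathbb U)$ in $N'$. As $|\mathbb R(\mathcal N')|=\lambda$, there are at most $\lambda$ of them in $V[g]$ as well.

By (1) and the closure of $M$, every ${<}\lambda$-sequence of ordinals in $V[g]$ lies in $M[k]$ for some $k\in\mathcal N'$. So $j(\mathbb U)$ consists of all the pairs in $V[g]$ that meet its definition.

The set $\mathcal N_0\subseteq\mathcal N'$ is good by virtue of $K^*$, with (ii) vacuous. Hence $(x,C\cup\{\kappa\})$ is a condition in $j(\mathbb U)$. It lies below the image of every condition in the generic filter on $\mathbb U$.

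Starting from it, meet the $\lambda$ dense sets one by one. After each step, extend the condition so that its range belongs to the chain in (3) and its length belongs to its closed set. At a limit stage the range of the union again belongs to that chain, so the construction continues. We obtain a $u'$ generic over $N'$, and $j$ lifts to $W_1=N[u]\to N'[u']=M_1$. This model satisfies ZFC and contains all ${<}\lambda$-sequences of ordinals. $\dashv$

**3.4 Proposition.** *$D(\mu)$ holds in $V$.*

**Proof.** We first build a $V$-normal ultrafilter on $\kappa$ in $V[g]$. For $K\in\mathcal N_1$, a *lift over $K$* is an elementary extension $j^*\colon W_1[K]\to M_1[j^*(K)]$ of $j$, existing in some generic extension of $V[g]$. The closure of $M_1$ ensures that $K\in M_1$, and that $j^*{\restriction}V_\alpha^{W_1[K]}\in M_1[j^*(K)]$ for all $\alpha<\lambda$.

If $K\le K'$, then a lift over $K$ extends to one over $K'$. For the image of the intervening generic filter is a directed set of size ${<}\lambda$ in a $\lambda$-complete poset, and we can force below its infimum.

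Let $T$ be a set of fewer than $\lambda$ pairs $(y,z)$, where $y\in M_1$ and $z\in\mathcal P(\kappa)^V\cup\mathcal N_1$. Call $T$ *realizable* if some lift satisfies $y\in j^*(z)$ for all $(y,z)\in T$. By the preceding paragraph, the lift can then be taken over an arbitrarily large $K$.

Fix in $V$ a chain $\langle Y_\xi\mid\xi<\lambda\rangle$ as in 3.1. Its union includes $\mathcal P(\kappa)^V$, and each $H_\xi=Y_\xi\cap\mathcal N_1$ is good. We construct a continuous increasing sequence of realizable sets $T_\xi$, starting with $T_0=\emptyset$, such that the second coordinates in $T_\xi$ lie in $Y_\xi$.

*Successor step.* Let $j^*$ realize $T_\xi$ over some $K$ above all members of $H_\xi$. Form $T_{\xi+1}$ by adding the following pairs:

- $(\kappa,A)$, for each $A\in Y_\xi\cap\mathcal P(\kappa)$ with $\kappa\in j^*(A)$.
- $(e^\xi_k,k)$, for each $k\in H_\xi$. Here $e^\xi_k\in j^*(k)$ is chosen below $j''k$, and so as to force $y\in j(\dot z)$ whenever $(y,z)\in T_\xi$ and $\dot z$ is a $Q_k$-name with $\dot z^k=z$.

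Such an $e^\xi_k$ exists because $j^*(k)$ is generic over $M_1$, and the list of requirements belongs to $M_1$. These choices can be made in $M_1[j^*(K)]$, which has no new ${<}\lambda$-sequences. So $T_{\xi+1}\in M_1$, and $j^*$ realizes it.

*Limit step.* Let $\zeta<\lambda$ be a limit, and let $K$ witness that $H_\zeta$ is good. Suppose that $\xi<\zeta$, that $k\in H_\xi$ is tame in $K$, and that $(q,r)$ is a witness for $k$. Then $e^\xi_k\le j(r)$, so by elementarity
$$d(q,k,\xi)=j(q)\wedge[\![e^\xi_k\in j(\dot k)]\!]\in j(Q_K).$$

These conditions form a directed set. Indeed, let $d(q_t,k_t,\xi_t)$ for $t=0,1$ be two of them. Take a tame $k\in H_\zeta$ covering both $k_t$, say $k_t=\sigma_t[k]$. Take $\xi\in(\max(\xi_0,\xi_1),\zeta)$ with $k\in H_\xi$. Take a witness $(q,r)$ for $k$ such that $q\le q_0,q_1$ and $q$ forces $\dot k_t=\sigma_t[\dot k]$. Since $(e^{\xi_t}_{k_t},k_t)\in T_\xi$, the condition $e^\xi_k$ forces $e^{\xi_t}_{k_t}\in j(\sigma_t)$. Hence $d(q,k,\xi)\le d(q_t,k_t,\xi_t)$.

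This directed set has size ${<}\lambda$, so it lies in $M_1$ and has a lower bound there. The bound is below $j''K$, so forcing below it gives a lift $j^*$ over $K$. We have $e^\xi_k\in j^*(k)$ for all $\xi<\zeta$ and all tame $k\in H_\xi$. Each pair in $T_\zeta$ is forced by one of these $e^\xi_k$. So $j^*$ realizes $T_\zeta$, and the construction is complete.

Let $U=\{A\subseteq\kappa\mid(\kappa,A)\in\bigcup_\xi T_\xi\}$. On each $Y_\xi$ it is the ultrafilter derived from a lift. So $U$ is a $V$-normal ultrafilter containing no bounded set.

Moreover, $g$ can be read off from $U$. Since $g\in M_1$, we have $g=j(F)(j''\alpha)$ for some $F\in W_1$ and $\alpha<\lambda$. Take a surjection $\pi\colon\kappa\to\alpha$ in $V$, and put $f(\delta)=F(\pi''\delta)$. Every lift defined at $\pi$ has $j^*(f)(\kappa)=g$. Therefore
$$t\in g\iff\{\delta<\kappa\mid t\in f(\delta)\}\in U\qquad(t\in\mathrm{Col}(\mu,\kappa)).\tag{$**$}$$

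Now work in $V$, with $B=\mathcal B(\mathrm{Col}(\mu,\kappa))$ and a name $\dot U$ for such an ultrafilter. The homomorphism $A\mapsto[\![A\in\dot U]\!]$ sends diagonal unions to suprema. So its kernel $I$ is a normal ideal. Its range $B_0\cong\mathcal P(\kappa)/I$ is a complete subalgebra of $B$, since $B$ has the $\kappa^+$-c.c.

Densely many $s\in\mathrm{Col}(\mu,\kappa)$ force $(**)$ for a particular $f$. For such an $s$, let $s^*$ be the least member of $B_0$ above it. Then $b\mapsto b\wedge s$ is an isomorphism of $B_0{\restriction}s^*$ onto $B{\restriction}s\cong B$. The elements $s^*$ are dense in $B_0$, so $B_0$ is a product of at most $\kappa$ copies of $B$. As $B\cong B^\kappa$, we conclude that $B_0\cong B$. $\dashv$

**Proof of Theorem A.** Put $\theta=\sup_n\kappa_n$ and $\kappa_{-1}=\omega$. First force with $\mathbb P(\omega,\kappa_0)$. Then force with the full support iteration whose stage $n$, for $1\le n<\omega$, is
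$$\mathbb E(\kappa_{n-1},\theta)*\dot{\mathbb P}(\kappa_{n-1},\kappa_n).$$

Each $\mathbb P(\kappa_{n-1},\kappa_n)$ is small relative to $\kappa_{n+1}$. So by 1.2 and induction, just before $\mathbb P(\kappa_{n-1},\kappa_n)$ is used, every $\kappa_m$ with $m\ge n$ is still almost huge with target $\kappa_{m+1}$.

The forcing after stage $n$ is ${<}\kappa_n$-strategically closed. Hence $\kappa_n=\omega_{n+1}=2^{\omega_n}$ in the final model. For $n\ge1$, stage $n$ adds rich functions from each $\gamma<\theta$ into $\kappa_{n-1}=\omega_n$, and they remain rich. Theorem B now gives (a) and (b).

Finally, fix $n$ and put $(\mu,\kappa,\lambda)=(\kappa_{n-1},\kappa_n,\kappa_{n+1})$. Let $W$ and $W_1$ be the models just before and just after $\mathbb P(\mu,\kappa)$, and let $V$ be the model after stage $n+1$. Then $V$ is a good $(\kappa,\lambda)$-collapse of an $\mathbb E(\kappa,\theta)$-extension of $W_1$. By 3.1 it is a good $(\kappa,\lambda)$-collapse of $W_1$ itself, so by 3.4 it satisfies $D(\mu)$. The remaining forcing adds no $\kappa$-sequences of ordinals, so it preserves the ideal and its quotient. Thus $D(\omega_n)$ holds in the final model. $\dashv$
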